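\documentclass[11pt]{amsart}
\usepackage[margin=1.3in]{geometry}
\usepackage{amsmath,amssymb,amsthm,xcolor,tikz}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\newtheorem{remark}[thm]{Remark}
\newtheorem{question}[thm]{Question}
\newtheorem{problem}[thm]{Problem}

\newcommand{\dfn}[1]{\textcolor{blue}{\emph{#1}}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\R}{\mathcal{R}}

\title[The M\"obius function of a lattice]{The M\"obius function of a lattice: \\ bounds from the number of elements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Lov\'asz asked how large the M\"obius function of a lattice with $N$ elements can be. Subspace lattices reach $N^{2-\varepsilon}$, while the best upper bound known to us is $N^{O(\log N)}$. We prove the polynomial bound $N^4$ for all semimodular and all supersolvable lattices. It comes from a result with optimal exponent: a simple matroid with $N$ flats has at most $N^4$ independent sets. For semimodular lattices of bounded rank we obtain the expected bound $O(N^2)$. We also prove the bounds $N^{O(\log\log N)}$ for Cohen--Macaulay lattices and $N^{O(\sqrt{\log N})}$ for arbitrary lattices. Whether a polynomial bound holds for all lattices remains open. The main tool is an entropy inequality that resembles the relation between the core of an upho lattice and its growth.
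\end{abstract}

\maketitle

\section{Introduction} \label{sec:intro}

Inclusion-exclusion is a basic tool of enumeration, and its coefficients are the values of a M\"obius function. It is therefore natural to ask how large these values can be. For posets they can be exponential in the number of elements, and the extremal posets were determined by Ziegler~\cite{ziegler}. For lattices, far less is known.

Throughout, $L$ is a finite lattice with $N\geq 2$ elements, and $\mu(L)=\mu(\hat0,\hat1)$. This paper is about the following problem.

\begin{problem} \label{prob:lovasz}
How large can $|\mu(L)|$ be in terms of $N$?
\end{problem}

Problem~\ref{prob:lovasz} is one of the unsolved exercises to Chapter~3 of Stanley's book~\cite{ec1}, where it is attributed to Lov\'asz. Stanley notes that subspace lattices achieve $N^{2-\varepsilon}$ and suggests that this is best possible. In the other direction, Ziegler~\cite{ziegler} gave a subexponential bound. Meshulam~\cite{meshulam} showed that a lattice has homology only in degrees below $\log_2N$, which implies $|\mu(L)|\leq N^{\log_2 N}$. We know of no better bound, and the following weaker question appears to have been open even for geometric lattices.

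\begin{question} \label{q:poly}
Is $|\mu(L)|$ bounded by a polynomial in $N$?
\end{question}

Our first result answers Question~\ref{q:poly} for two classical families of lattices.

\begin{thm} \label{thm:poly}
If $L$ is semimodular or supersolvable, then $|\mu(L)|\leq N^4$. Moreover, a simple matroid with $N$ flats has at most $N^4$ independent sets, and in this last statement the exponent $4$ is best possible.
\end{thm}

When the rank is bounded, we can reach the exponent that Stanley predicted.

\begin{thm} \label{thm:chains}
Let $L$ be graded of rank $r$, with $W_m$ elements of rank $m$. Suppose that every interval of length two has at least four elements. Then the number of maximal chains of $L$ is at most
\[ r!\,\prod_{m=0}^{r} W_m^{\binom{r}{m}/2^{r-1}} \;\leq\; r!\,N^2. \]
Consequently $|\mu(L)|\leq 2^{r-1}\,r!\,N^2$. For every semimodular lattice of rank $r$ we have $|\mu(L)|\leq r!\,N^2$.
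\end{thm}

For each $r$, subspace lattices attain the product above up to a constant factor. Lattices satisfying the hypothesis of Theorem~\ref{thm:chains} include:
\begin{itemize}
\item geometric lattices, and more generally graded relatively complemented lattices;
\item face lattices of polytopes, and more generally Eulerian lattices;
\item noncrossing partition lattices of finite Coxeter groups.
\end{itemize}

With weaker hypotheses we obtain weaker bounds, which still improve on $N^{\log_2N}$.

\begin{thm} \label{thm:cm}
If $L$ is Cohen--Macaulay of rank $r$, then $|\mu(L)|\leq 16\,r!\,N^4$, and also $|\mu(L)|\leq 16\,N^{4+\log_2\log_2N}$.
\end{thm}

\begin{thm} \label{thm:all}
For every finite lattice, $|\mu(L)|\leq N^{2\sqrt{\log_2N}+2}$.
\end{thm}

These bounds have a parallel in the theory of upho lattices. A poset is \dfn{upho} if each of its principal order filters is isomorphic to it. Hopkins~\cite{hopkins-note,hopkins} showed that the growth of an upho lattice is governed by the M\"obius function of its \dfn{core}, the interval below the join of its atoms. In particular, given a uniform sequence $L_0,L_1,\ldots$ of supersolvable geometric lattices, he assembles the elements of corank $k-1$ into an upho lattice with core $L_k$ and rank generating function
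\[ \frac{1}{(1-a_1x)(1-a_2x)\cdots(1-a_kx)}. \]
Here $L_k$ has $a_1+\cdots+a_k$ atoms and $|\mu(L_k)|=a_1\cdots a_k$. So the numbers that make the M\"obius function large also force the number of elements of a fixed corank to grow exponentially.

A lattice with $N$ elements has room for only so much growth. We work with symmetries of a random chain, and we measure growth by entropy. We prove an inequality valid in every graded lattice (Lemma~\ref{lem:key}), which drives Theorems~\ref{thm:poly}--\ref{thm:cm}. The results of~\cite{hopkins} on core and growth resemble this inequality, but our proofs do not depend on them.

We stress that we do not solve Problem~\ref{prob:lovasz} in full. Question~\ref{q:poly} remains open for arbitrary lattices, and even for Cohen--Macaulay lattices. For geometric lattices of unbounded rank, the optimal exponent is now known to lie between $2$ and $4$.

Section~\ref{sec:prelim} collects background on lattices and entropy. In Section~\ref{sec:growth} we prove the basic inequality. In Section~\ref{sec:count} we use it to count frames and chains, proving Theorems~\ref{thm:poly}--\ref{thm:cm}. Section~\ref{sec:all} treats arbitrary lattices.

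\section{Preliminaries} \label{sec:prelim}

Our poset terminology follows~\cite[Ch.~3]{ec1}. We write $x\lessdot y$ for a cover relation, and $\rho$ for the rank function of a graded lattice.

\subsection{Lattice basics}

If two distinct elements both cover $u$ and are both covered by $v$, then their meet is $u$ and their join is $v$. Such squares can be pasted together. A \dfn{grid} in $L$ is a map $G\colon\{0,\ldots,k\}^2\to L$ such that increasing either coordinate by one gives a cover relation, and $G(s+1,t)\neq G(s,t+1)$ for all $s,t<k$.

\begin{lemma} \label{lem:grid}
If $G$ is a grid, $s\leq s'$ and $t\leq t'$, then
\[ G(s',t)\vee G(s,t')=G(s',t'), \qquad G(s',t)\wedge G(s,t')=G(s,t). \]
\end{lemma}

\begin{proof}
This holds for degenerate rectangles and for unit squares. If $t'>t+1$, then by induction on the area,
\[ G(s',t')=G(s',t'-1)\vee G(s,t')=G(s',t)\vee G(s,t'-1)\vee G(s,t')=G(s',t)\vee G(s,t'). \]
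The case $s'>s+1$ is symmetric, and the statement about meets is dual.
\end{proof}

Let $L$ be graded of rank $r$. A \dfn{frame} of $L$ is a set $B$ of $r$ atoms such that $\rho(\bigvee S)=\#S$ for every $S\subseteq B$. The frames of a geometric lattice are the bases of the corresponding simple matroid.

\begin{example} \label{ex:subspace}
Let $B_r(q)$ be the lattice of subspaces of $\mathbb{F}_q^r$. Fix $r$ and let $q\to\infty$. Then $W_m\sim q^{m(r-m)}$, so $N$ has order $q^{\lfloor r^2/4\rfloor}$. We have $|\mu(B_r(q))|=q^{\binom r2}$, and the number of maximal chains is asymptotic to $q^{\binom r2}$. The number of frames is asymptotic to $q^{r(r-1)}/r!$.

Taking $r$ large, we see that no exponent below $2$ works for the M\"obius function or for maximal chains, and that no exponent below $4$ works for frames. Since $2^{1-r}\sum_m\binom rm m(r-m)=\binom r2$, the product in Theorem~\ref{thm:chains} has the right order for every $r$.
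\end{example}

\subsection{M\"obius functions and homology}

For $u<v$, let $\beta_i(u,v)$ be the dimension of the reduced homology $\widetilde H_{i-2}$, with rational coefficients, of the order complex of the open interval $(u,v)$. Thus $\beta_1(u,v)=1$ when $u\lessdot v$. We also set $\beta_0(u,u)=1$ and $\beta_i(u,u)=0$ for $i\neq0$. Philip Hall's theorem gives
\[ \mu(u,v)=\sum_i(-1)^i\beta_i(u,v). \]
If $L$ is Cohen--Macaulay of rank $r$, then it is graded and $|\mu(L)|=\beta_r(\hat0,\hat1)$. This is the only consequence of the Cohen--Macaulay property that we use. Shellable lattices, and in particular semimodular and supersolvable lattices, are Cohen--Macaulay~\cite{bjorner}.

The next lemma is a consequence of classical results.

\begin{lemma} \label{lem:muframes}
If $L$ is semimodular or supersolvable, then $|\mu(L)|$ is at most the number of frames of $L$.
\end{lemma}

\begin{proof}
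Suppose $L$ is semimodular. By the cross-cut theorem, $\mu(L)=0$ unless $\hat1$ is a join of atoms. In that case the joins of atoms form a geometric lattice $L'$ of the same rank, with $\mu(L')=\mu(L)$. By the broken circuit theorem~\cite{rota}, $|\mu(L')|$ counts the bases of the associated matroid that contain no broken circuit. These bases are frames of $L$.

Suppose $L$ is supersolvable of rank $r$. This means that it has a maximal chain $\mathfrak m$ which, together with any other chain $\mathfrak c$, generates a distributive sublattice $J(P)$. If $\mathfrak c$ is maximal, then $\mathfrak m$ and $\mathfrak c$ give two linear extensions of $P$. By~\cite{stanley-ss} (see also~\cite[\S3.14]{ec1}), $|\mu(L)|$ counts the maximal chains $\mathfrak c$ for which these two extensions are reverses of each other. For such a chain $P$ is an antichain, so $J(P)$ is Boolean of rank $r$ and its atoms form a frame. The frame determines $\mathfrak c$, which consists of the complements in $J(P)$ of the elements of $\mathfrak m$.
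\end{proof}

\subsection{Entropy}

We write $H$ for Shannon entropy and $I$ for mutual information, and we freely use the chain rule and the fact that conditioning does not increase entropy; see~\cite[Ch.~2]{cover}. A random element of $L$ has entropy at most $\log N$. So for any random element $v$ and any random variables $Y_1,\ldots,Y_k$,
\begin{equation} \label{eq:budget}
\sum_{l=0}^{k-1} I(Y_{l+1};v\mid Y_1,\ldots,Y_l)=I(Y_1,\ldots,Y_k;v)\leq\log N.
\end{equation}
We also need Gibbs' inequality in the following form. If $Q\geq0$ and $\sum_{v_0}Q(x_0,v_0)\leq1$ for every $x_0$, then $H(v\mid x)\leq-\E\log Q(x,v)$ for all random variables $x$ and $v$.

\section{Bounding covers by growth} \label{sec:growth}

In this section we show that the freedom in going up one step in a lattice is bounded by a growth rate. Inequality~\eqref{eq:budget} will then say that the total amount of growth is limited.

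\subsection{The basic inequality}

\begin{lemma} \label{lem:key}
Let $a,x,v$ be random elements of a finite graded lattice such that, with probability one,
\[ x\lessdot v,\qquad a\leq v,\qquad a\not\leq x,\qquad \rho(v)=\ell. \]
Then $H(v\mid x)\leq I(a;v)+\log\ell$.
\end{lemma}

\begin{proof}
Let $p$ be the distribution of $a$. For $x_0\lessdot v_0$ set
\[ Q(x_0,v_0)=\sum_{b\leq v_0,\ b\not\leq x_0}p(b). \]
Each $b$ in this sum satisfies $x_0\vee b=v_0$. Hence $\sum_{v_0}Q(x_0,v_0)\leq1$, and Gibbs' inequality gives
\begin{equation} \label{eq:gibbs}
H(v\mid x)\leq-\E\log Q(x,v).
\end{equation}

Now fix $v_0$ of rank $\ell$. Let $b_1,b_2,\ldots$ be independent samples from $p$. Let $z_t$ be the join of those among $b_1,\ldots,b_t$ that lie below $v_0$, with $z_0=\hat0$. For $b\leq v_0$ with $p(b)>0$, define
\[ \tau(b,v_0)=\sum_{t\geq0}\PP(b\not\leq z_t). \]
The sequence $z_t$ increases at most $\ell$ times. It increases at step $t+1$ exactly when $b_{t+1}\leq v_0$ and $b_{t+1}\not\leq z_t$. Therefore
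\begin{equation} \label{eq:tau}
\sum_{b\leq v_0}p(b)\,\tau(b,v_0)=\sum_{t\geq0}\PP(z_{t+1}\neq z_t)\leq\ell.
\end{equation}
Suppose next that $x_0\lessdot v_0$ and $b\not\leq x_0$. The event $z_t\leq x_0$ has probability $(1-Q(x_0,v_0))^t$, and it implies $b\not\leq z_t$. Summing over $t$ gives $\tau(b,v_0)\geq1/Q(x_0,v_0)$.

Combining this with~\eqref{eq:gibbs}, we get $H(v\mid x)\leq\E\log\tau(a,v)$. Write $p(\cdot\mid v)$ for the conditional distribution of $a$ given $v$. By Jensen's inequality and~\eqref{eq:tau},
\[ \E\log\tau(a,v)-I(a;v)=\E\log\frac{p(a)\,\tau(a,v)}{p(a\mid v)}\leq\log\E\,\frac{p(a)\,\tau(a,v)}{p(a\mid v)}\leq\log\ell. \qedhere \]
\end{proof}

\begin{remark}
The device behind~\eqref{eq:tau}, that the span of a growing random sample can increase only a bounded number of times, is familiar from random sampling in matroids; see Karger~\cite{karger}.
\end{remark}

We will apply Lemma~\ref{lem:key} conditionally on some side information that determines an element $u$. We then work in the lattice $[u,\hat1]$ and average the resulting inequalities.

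\subsection{Flippable families of chains}

Let $L$ be graded of rank $r$. A nonempty set $\R$ of maximal chains is \dfn{flippable} if, for each chain in $\R$ and each $0<i<r$, some other chain in $\R$ differs from it only at rank $i$. A \dfn{random flip} at rank $i$ replaces a chain by one of these other chains, chosen uniformly. The transition matrix of a random flip is symmetric, so it preserves the uniform distribution on $\R$.

Let $X=(X_0,\ldots,X_r)$ be a uniformly random chain in $\R$. We abbreviate $X_{\leq i}=(X_0,\ldots,X_i)$ and $X_{\geq j}=(X_j,\ldots,X_r)$.

\begin{lemma} \label{lem:step}
For $0\leq i<j\leq r$ we have
\begin{align}
H(X_j\mid X_{j-1},X_{\leq i})&\leq I(X_{i+1};X_j\mid X_{\leq i})+\log(j-i), \label{eq:up}\\
H(X_i\mid X_{i+1},X_{\geq j})&\leq I(X_{j-1};X_i\mid X_{\geq j})+\log(j-i). \label{eq:down}
\end{align}
\end{lemma}

\begin{proof}
By duality it is enough to prove~\eqref{eq:up}. Apply random flips to $X$ at ranks $j-1,j-2,\ldots,i+1$, in this order, and call the result $Y$. Then $Y$ is uniform on $\R$, and it agrees with $X$ at ranks $\leq i$ and $\geq j$.

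We claim that $Y_l\not\leq X_{j-1}$ for $i<l\leq j$. This is clear for $l=j$. For $i<l<j$, the elements $X_l$ and $Y_l$ are distinct and both covered by $Y_{l+1}$, so their join is $Y_{l+1}$. Since $X_l\leq X_{j-1}$, the claim for $l+1$ implies the claim for $l$.

Now condition on $X_{\leq i}$ and apply Lemma~\ref{lem:key} in $[X_i,\hat1]$, with $a=Y_{i+1}$, $x=X_{j-1}$ and $v=X_j$. This proves~\eqref{eq:up}, because $(X_{\leq i},Y_{i+1},X_j)$ has the same distribution as $(X_{\leq i},X_{i+1},X_j)$.
\end{proof}

\begin{example}
Let $\R$ consist of all maximal chains of $B_r(q)$, and put $k=r-j+1$. The left side of~\eqref{eq:up} is $\log(1+q+\cdots+q^{k-1})$, the logarithm of the number of atoms of $B_k(q)$. The mutual information on the right side is
\[ \log\frac{q^{r-i}-1}{q^{j-i}-1}. \]
For large $j-i$ this is close to $\log q^{k-1}$, and $q^{k-1}$ is the growth rate of the upho lattice with core $B_k(q)$ constructed in~\cite{hopkins}. So Lemma~\ref{lem:step} bounds the number of atoms of a core by a growth rate, illustrating the resemblance noted in the introduction.
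\end{example}

\section{Counting frames and chains} \label{sec:count}

\subsection{Frames}

We first count frames. The idea is to split a frame into two halves, and to use the atoms already revealed in each half to reveal the next atom of the other half cheaply.

\begin{thm} \label{thm:frames}
A graded lattice of rank $r$ with $N$ elements has at most $2^{-r}N^4$ frames.
\end{thm}

\begin{proof}
Let $b\geq1$ be the number of frames, and assume first that $r=2k$. Choose a frame and an ordering $(e_1,\ldots,e_k,f_1,\ldots,f_k)$ of it uniformly at random. This sequence has entropy $\log((2k)!\,b)$, and its distribution is invariant under permutations. Set $E=e_1\vee\cdots\vee e_k$ and $F=f_1\vee\cdots\vee f_k$. For $0\leq l<k$, put
\[ g_l=I(e_{l+1};E\vee f_1\mid e_1,\ldots,e_l). \]
By~\eqref{eq:budget}, $g_0+\cdots+g_{k-1}\leq\log N$.

Fix $l$, condition on $e_1,\ldots,e_l$, and let $u=e_1\vee\cdots\vee e_l$. Apply Lemma~\ref{lem:key} in $[u,\hat1]$ with
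\[ a=u\vee f_{l+1},\qquad x=E,\qquad v=E\vee f_{l+1}. \]
Here $v$ has rank $k+1-l$ in $[u,\hat1]$. Since $a$ is a function of $u$ and $f_{l+1}$, we obtain
\[ H(v\mid E,e_1,\ldots,e_l)\leq I(f_{l+1};v\mid e_1,\ldots,e_l)+\log(k+1-l). \]
By invariance under permutations, the mutual information here equals $g_l$.

The joins of an initial segment of the $e$'s with an initial segment of the $f$'s form a grid, whatever order the $f$'s are listed in. Listing $f_{l+1}$ first, Lemma~\ref{lem:grid} gives $f_{l+1}=v\wedge F$. Hence
\[ H(f_{l+1}\mid E,F,e_1,\ldots,e_l)\leq g_l+\log(k+1-l). \]
The same bound holds with the $e$'s and $f$'s exchanged. Revealing $E,F,e_1,f_1,e_2,f_2,\ldots$ in this order, we find
\[ \log((2k)!\,b)\leq2\log N+2\sum_{l=0}^{k-1}\bigl(g_l+\log(k+1-l)\bigr)\leq4\log N+2\log(k+1)!. \]
In other words, $b\leq(k+1)^2\binom{2k}{k}^{-1}N^4$.

For general $r$ we use the tensor power trick. The product $L^{2m}$ has rank $2mr$, has $N^{2m}$ elements, and has at least $b^{2m}$ frames. So
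\[ b^{2m}\leq(mr+1)^2\binom{2mr}{mr}^{-1}N^{8m}. \]
Taking $(2m)$th roots and letting $m\to\infty$ gives $b\leq2^{-r}N^4$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:poly}]
The bound on $\mu(L)$ follows from Lemma~\ref{lem:muframes} and Theorem~\ref{thm:frames}. In a matroid of rank $r$, each independent set is one of the $2^r$ subsets of some basis. So a simple matroid with $N$ flats has at most $N^4$ independent sets. The exponent is optimal by Example~\ref{ex:subspace}.
\end{proof}

\begin{cor}
A real central hyperplane arrangement whose intersection lattice has $N$ elements has at most $N^4$ regions.
\end{cor}

\begin{proof}
By Zaslavsky's theorem~\cite{zaslavsky}, the number of regions is $\sum_x|\mu(\hat0,x)|$. This is the number of sets of hyperplanes containing no broken circuit, and such sets are independent.
\end{proof}

\subsection{Lattices without three-element intervals}

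When the set of \emph{all} maximal chains is flippable, the random chain is a Markov chain. This lets us play the two inequalities of Lemma~\ref{lem:step} against each other.

\begin{proof}[Proof of Theorem~\ref{thm:chains}]
By hypothesis, the set $\R$ of all maximal chains is flippable. Let $X$ be uniform on $\R$. Given $X_m$, the parts of $X$ below and above rank $m$ are independent, so $X_0,\ldots,X_r$ is a Markov chain. Write $J(i,j)=I(X_i;X_j)$. By the Markov property, \eqref{eq:up} and~\eqref{eq:down} become
\begin{align*}
H(X_j\mid X_{j-1})&\leq J(i+1,j)-J(i,j)+\log(j-i),\\
H(X_i\mid X_{i+1})&\leq J(i,j-1)-J(i,j)+\log(j-i).
\end{align*}
For $i\leq j$, define
\[ \Psi(i,j)=H(X_i,\ldots,X_j)+J(i,j). \]
If $i<j$, the Markov property also gives
\begin{align*}
\Psi(i,j)-\Psi(i,j-1)&=H(X_j\mid X_{j-1})+J(i,j)-J(i,j-1),\\
\Psi(i,j)-\Psi(i+1,j)&=H(X_i\mid X_{i+1})+J(i,j)-J(i+1,j).
\end{align*}
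When we add these two equations and substitute the two inequalities, all the $J$ terms cancel. We are left with
\[ \Psi(i,j)\leq\tfrac12\Psi(i+1,j)+\tfrac12\Psi(i,j-1)+\log(j-i). \]
Now $\Psi(0,r)=\log\#\R$, and $\Psi(m,m)=2H(X_m)\leq2\log W_m$. Iterating the recursion $r$ times yields
\[ \log\#\R\leq\log r!+2\sum_{m=0}^r2^{-r}\binom rm\log W_m, \]
which is the claimed bound on maximal chains.

By Hall's theorem, $|\mu(L)|$ is at most the number of chains in $(\hat0,\hat1)$, which is at most $2^{r-1}\#\R$. Finally, let $L$ be any semimodular lattice with $\mu(L)\neq0$, and pass to the geometric lattice $L'$ from the proof of Lemma~\ref{lem:muframes}. It satisfies the hypothesis of the theorem. It is also Cohen--Macaulay, so $|\mu(L')|$ is at most its number of maximal chains. Hence $|\mu(L)|\leq r!\,N^2$.
\end{proof}

\begin{cor}
If a $d$-dimensional polytope has at most $f$ faces of each dimension, then it has at most $(d+1)!\,f^2$ complete flags of faces.
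\end{cor}

For $d=4$, the comparison between flag numbers and face numbers was studied by Eppstein, Kuperberg, and Ziegler~\cite{ekz}.

\subsection{Cohen--Macaulay lattices}

A general flippable family need not give a Markov chain. In its place we adapt the argument for frames, using random flips to build a grid.

\begin{thm} \label{thm:flippable}
A flippable family $\R$ in a graded lattice of rank $r$ with $N$ elements has at most $16\,r!\,N^4$ chains.
\end{thm}

\begin{proof}
For $r\leq5$ this follows from $\#\R\leq N^{r-1}$. We first show that if $r=2k$, then
\begin{equation} \label{eq:even}
\#\R\leq((k+1)!)^2N^4.
\end{equation}

\emph{Building the grid.} Consider paths from $(0,0)$ to $(k,k)$ with unit steps right and up. For $0\leq l<\lfloor k/2\rfloor$, let $\Pi_l$ be the path that goes:
\begin{itemize}
\item from $(0,0)$ to $(l,l)$ by alternate right and up steps;
\item straight right to $(k-l,l)$, then straight up to $(k-l,k-l)$;
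\item from there to $(k,k)$ by alternate right and up steps.
\end{itemize}
Let $\Pi'_l$ be its reflection in the diagonal; see Figure~\ref{fig:paths}. In the list $\Pi_0,\Pi_1,\ldots,\Pi'_1,\Pi'_0$, each path lies weakly above the one before it. So we can sweep from $\Pi_0$ to $\Pi'_0$, crossing one unit square at a time, in a way that visits all of these paths.

\begin{figure}
\begin{tikzpicture}[scale=0.6]
\draw[gray!40] (0,0) grid (6,6);
\draw[very thick] (0,0)--(1,0)--(1,1)--(5,1)--(5,5)--(6,5)--(6,6);
\draw[very thick,dashed] (0,0)--(0,1)--(1,1)--(1,5)--(5,5)--(5,6)--(6,6);
\node[below left] at (0,0) {$\hat0$};
\node[above right] at (6,6) {$\hat1$};
\node[below right] at (6,0) {$A_k$};
\node[above left] at (0,6) {$B_k$};
\end{tikzpicture}
\caption{The paths $\Pi_1$ (solid) and $\Pi'_1$ (dashed) for $k=6$.} \label{fig:paths}
\end{figure}

Write a uniformly random chain of $\R$ along $\Pi_0$. Each time the sweep crosses a square, perform a random flip at the corresponding rank, and write the new element at the upper left corner of that square. The result is a random grid $G$, and \emph{the chain along each path visited by the sweep is uniform on $\R$}.

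Put $A_s=G(s,0)$ and $B_t=G(0,t)$. By Lemma~\ref{lem:grid},
\begin{equation} \label{eq:decode}
G(s,t)=A_s\vee B_t,\qquad A_s=G(s,t)\wedge A_k,\qquad B_t=G(s,t)\wedge B_k.
\end{equation}

\emph{Revealing the grid.} For a uniform chain $X$ and $0\leq n<k$, let
\[ g_n=I(X_{n+1};X_{k+1}\mid X_{\leq n}),\qquad g^*_n=I(X_{r-n-1};X_{k-1}\mid X_{\geq r-n}). \]
By~\eqref{eq:budget}, $\sum_ng_n\leq\log N$ and $\sum_ng_n^*\leq\log N$.

First reveal $A_k$ and $B_k$, at an entropy cost of at most $2\log N$. Then proceed in rounds $l=0,\ldots,\lfloor k/2\rfloor-1$. At the start of round $l$ we know $A_s$ and $B_s$ for $s\leq l$ and for $s\geq k-l$. By~\eqref{eq:decode}, we then know $G(s,t)$ whenever both coordinates are in this range. The round has four steps.
\begin{enumerate}
\item On $\Pi_l$ we know the elements of rank $\leq2l$ and of rank $k$. Reveal the element $G(k-l,l+1)$ of rank $k+1$. It determines $B_{l+1}$.
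\item On $\Pi'_l$ we now know the elements of rank $\leq2l+1$ and of rank $k$. Reveal the element $G(l+1,k-l)$ of rank $k+1$. It determines $A_{l+1}$.
\item On $\Pi_l$ we know the elements of rank $\geq r-2l$ and of rank $k$. Reveal the element $G(k-l-1,l)$ of rank $k-1$. It determines $A_{k-l-1}$.
\item On $\Pi'_l$ we now know the elements of rank $\geq r-2l-1$ and of rank $k$. Reveal the element $G(l,k-l-1)$ of rank $k-1$. It determines $B_{k-l-1}$.
\end{enumerate}
By~\eqref{eq:up}, steps (1) and (2) cost at most $g_n+\log(k+1-n)$, with $n=2l$ and $n=2l+1$ respectively. By~\eqref{eq:down}, steps (3) and (4) cost at most $g^*_n+\log(k+1-n)$, for the same two values of $n$.

After the last round all of $G$ is known. Therefore
\[ \log\#\R\leq H(G)\leq4\log N+2\log(k+1)!, \]
which is~\eqref{eq:even}.

\emph{Finishing.} For $k\geq3$ we have $((k+1)!)^2\leq(2k)!$, which settles even $r\geq6$. Suppose $r=2k-1$ with $k\geq3$. In $L\times\{0<1\}$, consider the $2k\cdot\#\R$ maximal chains that project to chains of $\R$. They form a flippable family: two adjacent steps can be interchanged if one of them is in the second factor, and otherwise we can use a flip in $\R$. So $2k\cdot\#\R\leq(2k)!\,(2N)^4$, as required.
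\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cm}]
We may assume that $r\geq2$ and $\mu(L)\neq0$. Then $|\mu(L)|$ is the dimension of the space of top-dimensional cycles in the order complex of $(\hat0,\hat1)$. Let $\R$ be the set of maximal chains occurring in at least one such cycle, so that $|\mu(L)|\leq\#\R$.

In a cycle, the coefficients of the chains that agree with a given chain outside rank $i$ sum to zero. Hence $\R$ is flippable, and Theorem~\ref{thm:flippable} gives the first bound. By Lemma~\ref{lem:meshulam} below, $r\leq\log_2N$. So $r!\leq r^r\leq N^{\log_2\log_2N}$, which gives the second.
\end{proof}

\section{Arbitrary lattices} \label{sec:all}

In an arbitrary lattice, homology need not be carried by maximal chains, and flips are not available. We keep only the simplest part of the preceding argument, namely that an element is recovered from a lower one by joining with a random element.

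We need a homological form of Weisner's theorem~\cite{weisner}. It is in the spirit of the homotopy complementation formula of Bj\"orner and Walker~\cite{bw}, and we include the short proof.

\begin{lemma} \label{lem:weisner}
If $u<a\leq v$, then
\[ \beta_i(u,v)\leq\sum_{u\leq x<v,\ x\vee a=v}\beta_{i-1}(u,x). \]
\end{lemma}

\begin{proof}
Let $P=\{x\in(u,v)\colon x\vee a<v\}$, an order ideal of $(u,v)$. If $a<v$, then $P$ is contractible, by means of $x\leq x\vee a\geq a$. If $a=v$, then $P$ is empty, and its reduced homology is accounted for by the term $x=u$.

Add the remaining elements of $(u,v)$ one at a time, following a linear extension. Adding $x$ attaches a cone over $(u,x)$. This increases the dimension of $\widetilde H_{i-2}$ by at most $\beta_{i-1}(u,x)$.
\end{proof}

Lemma~\ref{lem:weisner} quickly gives the theorem of Meshulam mentioned in the introduction.

\begin{lemma}[Meshulam~\cite{meshulam}] \label{lem:meshulam}
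If $\beta_i(u,v)\neq0$, then $\#[u,v]\geq2^i$.
\end{lemma}

\begin{proof}
We use induction on $i$, the case $i=0$ being trivial. For $i\geq1$, the dual of Lemma~\ref{lem:weisner} gives some $a\in(u,v]$ with $\beta_{i-1}(a,v)\neq0$. Lemma~\ref{lem:weisner} then gives some $x\not\geq a$ in $[u,v]$ with $\beta_{i-1}(u,x)\neq0$. The intervals $[u,x]$ and $[a,v]$ are disjoint, and each has at least $2^{i-1}$ elements.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:all}]
Let $\lambda=\log_2N$ and $K=2^{\sqrt\lambda}$. For $x\in L$, set
\[ n(x)=\#(\hat0,x],\qquad\psi(x)=\sum_i(2K)^{-i}\beta_i(\hat0,x). \]
Note that $\psi(\hat0)=1$. For $v>\hat0$, summing Lemma~\ref{lem:weisner} over all $a\in(\hat0,v]$ gives
\begin{equation} \label{eq:avg}
n(v)\,\psi(v)\leq\frac1{2K}\sum_{\hat0<a\leq v}\ \sum_{x<v,\ x\vee a=v}\psi(x).
\end{equation}

Fix $w>\hat0$. Call an element $v\leq w$ \emph{large} if $n(v)>n(w)/K$, and \emph{small} otherwise. In particular $w$ is large and $\hat0$ is small. Sum~\eqref{eq:avg} over all large $v$. Since a pair $(a,x)$ determines $v$, we obtain
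\[ \frac{n(w)}K\sum_{v\text{ large}}\psi(v)\leq\frac{n(w)}{2K}\sum_{x\leq w}\psi(x). \]
So the large elements carry at most half of the total weight, and
\[ \psi(w)\leq\sum_{x\text{ small}}\psi(x)\leq N\max_{x\text{ small}}\psi(x). \]

Apply this repeatedly, starting from $w=\hat1$. Each step divides $n$ by at least $K$, so we reach $\hat0$ after at most $\log_KN+1=\sqrt\lambda+1$ steps. Thus $\psi(\hat1)\leq N^{\sqrt\lambda+1}$.

Finally, $\beta_i(\hat0,\hat1)=0$ for $i>\lambda$ by Lemma~\ref{lem:meshulam}, and $(2K)^\lambda=N^{\sqrt\lambda+1}$. We conclude that
\[ |\mu(L)|\leq\sum_i\beta_i(\hat0,\hat1)\leq(2K)^\lambda\,\psi(\hat1)\leq N^{2\sqrt\lambda+2}. \qedhere \]
\end{proof}

\begin{remark}
The proof shows that the bound in Theorem~\ref{thm:all} holds for the sum of all the reduced Betti numbers of $(\hat0,\hat1)$.
\end{remark}

\end{document}
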